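\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gj}{\mathcal{J}}
\newcommand{\gr}{\mathcal{R}}
\newcommand{\gl}{\mathcal{L}}
\newcommand{\lej}{\leq_{\mathcal J}}
\newcommand{\va}[1]{\mathbf{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{The Zigzag Theorem for Bands and for Varieties of Semigroups}
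\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isbell's Zigzag Theorem describes the dominion of a subsemigroup in the class of all
semigroups. The same description is valid for commutative semigroups and for finite
semigroups, and it is an old question whether it is valid for bands. We show that it
is not, by means of a band of order $13$. More generally, we prove that the theorem
fails in every proper variety of semigroups that contains all bands. We also determine
the varieties of bands in which it holds: they are the subvarieties of the join of the
left and the right seminormal bands. These are also exactly the closed varieties of
bands, and exactly those with the special amalgamation property. Some open problems
are listed at the end.

\smallskip
\noindent\emph{$2020$ Mathematics Subject Classification}. 20M07, 20M10, 20M50.
\end{abstract}

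\section{Introduction and preliminaries}\label{sint}

Let $\cC$ be a class of semigroups and let $U$ be a subsemigroup of $S$. The
\emph{dominion} $\Dom_\cC(U,S)$ consists of those $d\in S$ such that any two
homomorphisms $\al,\bt:S\to T$, with $T\in\cC$, that agree on $U$ also agree at $d$.
When $\cC$ is the class of all semigroups we omit the subscript. Clearly
\begin{equation}\label{einc}
U\subseteq\Dom(U,S)\subseteq\Dom_\cC(U,S).
\end{equation}
Dominions were introduced by Isbell \cite{Is66} to study epimorphisms. They also
measure the collapse that occurs when two copies of $S$ are amalgamated along $U$.

We first fix some notation; undefined terms can be found in \cite{Ho95}. We write
$S^1$ for $S$ with a \emph{new} identity adjoined, even if $S$ is a monoid, and
$U^1=U\cup\{1\}$. The image of $s$ under a homomorphism $\al$ or $\bt$ is written
$s^\al$ or $s^\bt$. An element $\lam\in S$ is a \emph{left zero} if $\lam s=\lam$ for
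all $s\in S$. A variety of semigroups is \emph{proper} if it satisfies a nontrivial
identity.

A \emph{band} is a semigroup of idempotents. In a band $S$, Green's relation $\gj$ is
a congruence, $S/\gj$ is a semilattice, and each $\gj$-class is a rectangular band
\cite[\S4.4]{Ho95}. In particular, $e\lej a$ if and only if $eae=e$, and $e\lej ab$
if and only if $e\lej a$ and $e\lej b$.

Given $U$ and $S$, let $\sim$ be the equivalence relation on $S^1\times S^1$ generated by
\[
(av,b)\sim(a,vb)\qquad(a,b\in S^1,\ v\in U).
\]
A sequence of such steps from $(d,1)$ to $(1,d)$ is a \emph{zigzag} with value $d$.
We use Isbell's theorem in the form given to it by Stenstr\"om \cite{St71};
see \cite[\S8.3]{Ho95}.

\begin{theorem}[Zigzag Theorem]\label{tzig}
For $d\in S$, we have $d\in\Dom(U,S)$ if and only if $(d,1)\sim(1,d)$.
\end{theorem}

One says that \emph{the Zigzag Theorem holds in} $\cC$ if $\Dom_\cC(U,S)=\Dom(U,S)$
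whenever $U,S\in\cC$. Howie and Isbell \cite{HI67} proved that it holds in the class
of commutative semigroups. It also holds in the classes of finite semigroups and of
finite regular semigroups (see \cite{Hi26}). Whether it holds in the variety $\va B$
of all bands is a long-standing question, for which we refer to the survey of Higgins
\cite{Hi88}. To our knowledge it has remained unanswered.

Earlier work on bands has concentrated on varieties in which dominions are trivial.
A variety $\cV$ is \emph{closed} if $\Dom(U,S)=U$ for all $U,S\in\cV$, and it has the
\emph{special amalgamation property} if $\Dom_\cV(U,S)=U$ for all $U,S\in\cV$.
By \eqref{einc}, the second property implies both the first and the Zigzag Theorem.
Scheiblich \cite{Sc76} showed that the variety of normal bands is closed and that
$\va B$ is not. Imaoka \cite{Im76} obtained the special amalgamation property for
normal bands and for left regular bands. Alam and Khan \cite{AK13,AK14,AK15} proved
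closedness for left quasinormal and for left seminormal bands, and Ahanger, Nabi and
Shah \cite{ANS23} proved it for regular bands.

We will need the variety $\va{SL}$ of semilattices and the following varieties of bands:
\[
\begin{array}{lll}
\va{LZ} &\text{(left zero)}        & x_1x_2=x_1,\\
\va{LRB}&\text{(left regular)}     & x_1x_2=x_1x_2x_1,\\
\va{LSN}&\text{(left seminormal)}  & x_1x_2x_3=x_1x_2x_3x_1x_3,\\
\va{LSR}&\text{(left semiregular)} & x_1x_2x_3=x_1x_2x_3x_1x_3x_2x_3.
\end{array}
\]
Their left-right duals are $\va{RZ}$, $\va{RRB}$, $\va{RSN}$ and $\va{RSR}$.
The lattice of varieties of bands was determined by Biryukov, Fennemore and Gerhard
\cite{Bi70,Fe71,Ge70}. We use the following part of their description
(see \cite{GP89}), and only in \S\ref{sban}.

\begin{theorem}\label{tlat}
Every variety of bands other than $\va B$ is the join of a finite, possibly empty,
family of varieties taken from $\va{SL}$ and from two mutually dual chains, which begin
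\[
\va{LZ}\subset\va{LRB}\subset\va{LSN}\subset\va{LSR}\subset\cdots
\qquad\text{and}\qquad
\va{RZ}\subset\va{RRB}\subset\va{RSN}\subset\va{RSR}\subset\cdots.
\]
\end{theorem}

In \S\ref{sexa}, we answer the question in the negative. We construct a band of order
$13$, a subband, and an element that lies in the dominion relative to $\va B$ but is
the value of no zigzag (Theorem~\ref{tmain}).

In \S\ref{svar}, we show that any nontrivial identity has the same effect as the
idempotent law. If a variety of semigroups contains $\va{LSR}$ or $\va{RSR}$, then
the Zigzag Theorem holds in it only if it is the variety of all semigroups
(Theorem~\ref{tvar}).

In \S\ref{sban}, we prove that for bands this is the only obstruction. For a variety
$\cV$ of bands, the Zigzag Theorem, closedness and the special amalgamation property
are all equivalent to $\cV\subseteq\va{LSN}\vee\va{RSN}$ (Theorem~\ref{tcla}).
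Open problems are collected in \S\ref{spro}.

\section{Dominions in the variety of all bands}\label{sexa}

Let $X=\{o,p,q,r,y,z\}$ be a set of six points. We write transformations of $X$ on
the left, so that $(ab)(x)=a(b(x))$, and we identify each point with the constant map
onto it. Thus $ax=a(x)$ and $xa=x$ for every $x\in X$ and every transformation $a$.
Define eight further transformations by the following table, where $i\in\{y,z\}$:
\[
\begin{array}{c|cccccc}
       &o&p&q&r&y&z\\ \hline
f      &o&p&z&p&y&z\\
g      &o&p&y&y&y&z\\
m_{i,0}&o&o&i&o&i&i\\
m_{i,1}&o&o&i&i&i&i\\
m_{i,2}&o&i&i&i&i&i
\end{array}
\]
Their products are as follows, where $h,h'\in\{f,g\}$:
\begin{equation}\label{emul}
\begin{gathered}
hh'=h',\qquad hm_{i,j}=m_{i,j},\qquad m_{i,j}m_{i',j'}=m_{i,j'},\\
m_{i,0}f=m_{i,1}f=m_{i,0},\qquad m_{i,0}g=m_{i,1}g=m_{i,1},\qquad m_{i,2}h=m_{i,2}.
\end{gathered}
\end{equation}
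Let $M$ be the set of the six maps $m_{i,j}$. Then $\Gamma=\{f,g\}\cup M\cup X$ is a
band of order $14$. We set $k=m_{z,0}$, $t=m_{z,2}$ and $c=m_{y,0}$, and note that
\begin{equation}\label{ektc}
kt=t,\quad tk=k,\quad ck=c,\quad kc=k,\quad tf=tg=t,\quad tp=kz=z,\quad cz=y.
\end{equation}

\begin{lemma}\label{llsr}
The band $\Gamma$ is left semiregular.
\end{lemma}
\begin{proof}
Substitute elements of $\Gamma$ into $x_1x_2x_3$ and $x_1x_2x_3x_1x_3x_2x_3$. If one
of them is a constant, then $x_1x_2x_3$ is a left zero, and the two values agree. If
all of them lie in $\{f,g\}$, then both values are $x_3$. In the remaining case,
\eqref{emul} shows that a product is determined by its first factor from $M$, its
last factor from $M$, and its last factor. These are the same for both words.
\end{proof}

For the rest of this section, $N$ is a monoid with a distinguished left zero $\mu$,
and $\Lambda$ is the set of all left zeros of $N$. Note that
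$N\Lambda\subseteq\Lambda$. The counterexample for bands is the case in which $N$ is
trivial; the general case is needed in \S\ref{svar}. Elements of $N\times\Gamma$ are
written $\pr na$.

\begin{defi}\label{dcon}
Define subsets of $N\times\Gamma$ by
\begin{align*}
P&=(\Lambda\times\{o,y,z\})\cup(\{\mu\}\times\{p,r\})\cup((\Lambda\setminus\{\mu\})\times\{q\}),\\
S&=(\{1\}\times\{f,g\})\cup(N\times M)\cup P,\\
U&=(\{1\}\times\{f,g\})\cup(N\times\{m_{z,0},m_{z,1}\})\cup(\Lambda\times\{o\})\cup\{\pr\mu p\}.
\end{align*}
\end{defi}

The elements of $P$ are left zeros of $N\times\Gamma$. Left multiplication by
$\pr1f$ or $\pr1g$ preserves $P$, and left multiplication by an element of
$N\times M$ maps $P$ into $\Lambda\times\{o,y,z\}$. Together with \eqref{emul}, this
shows that $S$ is a subsemigroup of $N\times\Gamma$. Since $f$ and $g$ fix $o$ and
$p$, while $m_{z,0}$ and $m_{z,1}$ send both to $o$, the set $U$ is a subsemigroup
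of $S$.

\begin{lemma}\label{lnoz}
No element of $Z=\Lambda\times\{z\}$ lies in $\Dom(U,S)$.
\end{lemma}
\begin{proof}
Let $Q=N\times\{t\}$ and $R=\{\mu\}\times\{p,r,y\}$, and put
\[
\Omega=(Z\times S^1)\cup(Q\times R)\subseteq S^1\times S^1.
\]
We claim that for all $a,b\in S^1$ and $v\in U$,
\begin{equation}\label{eome}
(av,b)\in\Omega\iff(a,vb)\in\Omega.
\end{equation}
If $a\in P$, then $av=a$, and both sides say that $a\in Z$. Suppose that $a\notin P$.
The right side then says that $a\in Q$ and $vb\in R$. There are three cases.

Suppose that $v\in P$. Then $av\in P$ and $vb=v$. Every nonconstant element of
$\Gamma$ fixes $o$, and $t$ is the only one that sends $p$ to $z$. Hence $av\in Z$ if
and only if $a\in Q$ and $v=\pr\mu p$. This gives \eqref{eome}, because
$R\cap U=\{\pr\mu p\}$.

Suppose that $v=\pr n{m_{z,j}}$, where $j\in\{0,1\}$. The second coordinate of $av$
is $m_{y,j}$ or $m_{z,j}$, so $av\notin Z\cup Q$. The second coordinate of $vb$ lies
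in $M\cup\{o,z\}$, so $vb\notin R$. Both sides of \eqref{eome} are false.

Finally, suppose that $v=\pr1h$, where $h\in\{f,g\}$. Then $av\notin Z$, and by
\eqref{emul}, $av\in Q$ if and only if $a\in Q$. For $x\in X\setminus\{q\}$, we have
$h(x)\in\{p,r,y\}$ if and only if $x\in\{p,r,y\}$. Since $\pr\mu q\notin S$, and
since $vb\in P$ only when $b\in P$, it follows that $vb\in R$ if and only if
$b\in R$. This proves \eqref{eome}.

Thus $\Omega$ is a union of $\sim$-classes. For $d\in Z$, it contains $(d,1)$ but not
$(1,d)$, and the result follows from Theorem~\ref{tzig}.
\end{proof}

\begin{lemma}\label{ltau}
Let $T$ be any semigroup, and let $\al,\bt:S\to T$ be homomorphisms that agree on
$U$. Put $\tau=\pr1t^\bt\pr1c^\al$. Then
\[
\tau\pr\mu z^\al=\pr\mu z^\bt\qquad\text{and}\qquad
\tau\pr\lam z^\al=\pr\lam z^\al\quad\text{for all }\lam\in\Lambda\setminus\{\mu\}.
\]
\end{lemma}
\begin{proof}
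For $h\in\{f,g\}$, we have $\pr1h\in U$, and so
$\pr1t^\bt\pr1h^\al=\pr1{th}^\bt=\pr1t^\bt$. Let $\lam\in\Lambda$, and put $x=r$ if
$\lam=\mu$ and $x=q$ otherwise. Then $\pr\lam x\in S$ and $g(x)=y=cz$. Hence
\[
\tau\pr\lam z^\al=\pr1t^\bt\pr1g^\al\pr\lam x^\al
=\pr1t^\bt\pr1f^\al\pr\lam x^\al=\pr1t^\bt\pr\lam{f(x)}^\al.
\]
If $\lam=\mu$, then $f(x)=p$. Since $\pr\mu p\in U$, the last expression is
$\pr\mu{tp}^\bt=\pr\mu z^\bt$. If $\lam\ne\mu$, then $f(x)=z=kz$. Since
$\pr1k\in U$, the last expression is
\[
\pr1t^\bt\pr1k^\bt\pr\lam z^\al=\pr1k^\bt\pr\lam z^\al=\pr1k^\al\pr\lam z^\al=\pr\lam z^\al.\qedhere
\]
\end{proof}

The idempotent law enters through the next lemma, which computes a product from the
product taken in the opposite order.

\begin{lemma}\label{lswap}
Let $e,a,b$ be elements of a band such that $ea=a$, $ae=e$, $be=b$ and $eb=e$.
Then $ab=e$.
\end{lemma}
\begin{proof}
We have $ab=eabe=(eb)ab(ae)=e(ba)^2e=e(ba)e=(eb)(ae)=e$.
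\end{proof}

\begin{theorem}\label{tmain}
Let $S=\Gamma\setminus\{q\}$ and $U=\{f,g,m_{z,0},m_{z,1},o,p\}$. Then $S$ is a left
semiregular band of order $13$, $U$ is a subband, and
\[
z\in\Dom_{\va B}(U,S)\setminus\Dom(U,S).
\]
In particular, the Zigzag Theorem does not hold in the variety of all bands.
\end{theorem}
\begin{proof}
These are the semigroups of Definition~\ref{dcon} for the trivial monoid $N$, with
the first coordinate suppressed. So $S\in\va{LSR}$ by Lemma~\ref{llsr}, and
$z\notin\Dom(U,S)$ by Lemma~\ref{lnoz}.

Let $T$ be a band, and let $\al,\bt:S\to T$ agree on $U$. By \eqref{ektc},
Lemma~\ref{lswap} applies to $e=k^\al=k^\bt$, $a=t^\bt$ and $b=c^\al$. It gives
$\tau=k^\al$. By Lemma~\ref{ltau}, $z^\bt=\tau z^\al=(kz)^\al=z^\al$.
\end{proof}

Only the subsemigroup of $T$ generated by idempotents matters in this proof. Recall
that a regular semigroup is \emph{orthodox} if its idempotents form a subsemigroup.

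\begin{cor}
The Zigzag Theorem fails in the class of finite bands, in the class of orthodox
semigroups, and in the class of finite orthodox semigroups.
\end{cor}

\begin{example}\label{xgam}
Restoring the constant $q$ creates a zigzag. With $U$ as in Theorem~\ref{tmain}, we
have in $\Gamma^1\times\Gamma^1$
\[
(z,1)\sim(t,p)\sim(t,r)\sim(t,y)\sim(t,q)\sim(t,z)\sim(k,z)\sim(1,z),
\]
where the elements of $U$ moved across are $p,f,g,g,f,k,k$, in this order. Hence
$z\in\Dom(U,\Gamma)\setminus U$, and no variety containing $\va{LSR}$ is closed.
\end{example}

\section{Dominions in varieties of semigroups}\label{svar}

By Lemma~\ref{ltau}, the element $\tau$ replaces $\al$ by $\bt$ at one left zero of
$N$ and does nothing at the others. Given an identity, we will choose $N$ so that the
replacement happens on only one of its two sides.

\begin{theorem}\label{tvar}
Let $\cV$ be a variety of semigroups that contains $\va{LSR}$ or $\va{RSR}$.
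The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the Zigzag Theorem holds in $\cV$;
\item $\cV$ is the variety of all semigroups.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (1)$\implies$(2) needs proof. Suppose that $\cV$ is proper. By duality and
Lemma~\ref{llsr}, we may assume that $\Gamma\in\cV$.

Let $A$ be the finite set of letters of a nontrivial identity of $\cV$, and let $A^*$
be the free monoid on $A$. Call $(N,\phi,\lam)$ an \emph{admissible triple} if $N$ is
a monoid that belongs to $\cV$ as a semigroup, $\phi:A^*\to N$ is a monoid
homomorphism, and $\lam$ is a left zero of $N$. For $w,w'\in A^*$, write
$w\approx w'$ if $\phi(w)\lam=\phi(w')\lam$ for every admissible triple. The two
sides of our identity are distinct words related by $\approx$. We can therefore
choose distinct words $w\approx w'$ such that $|w'|\leq|w|$ and $n=|w|$ is as small
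as possible. Then $n\geq1$, and we write $w=av_0$ with $a\in A$.

By the minimality of $n$, any two distinct words of length less than $n$ are
separated by an admissible triple. A direct product of admissible triples is
admissible. Hence there is a single admissible triple $(N,\phi,\lam)$ such that
\begin{equation}\label{edis}
\text{the left zeros $\phi(v)\lam$, where $v\in A^*$ and $|v|<n$, are pairwise distinct.}
\end{equation}
(If $n=1$, take $N$ trivial.) Let $\mu=\phi(v_0)\lam$, and let $S$ and $U$ be as in
Definition~\ref{dcon}. They belong to $\cV$, being subsemigroups of $N\times\Gamma$.
Put
\[
d=\pr{\phi(w)\lam}z=\pr{\phi(w')\lam}z.
\]
By Lemma~\ref{lnoz}, $d\notin\Dom(U,S)$. We will show that $d\in\Dom_\cV(U,S)$.

Let $T\in\cV$, and let $\al,\bt:S\to T$ agree on $U$. We may assume that $T$ is
generated by $S^\al\cup S^\bt$. The element $\pr\mu p^\al=\pr\mu p^\bt$ is a left
zero of both $S^\al$ and $S^\bt$, and hence of $T$. Therefore
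\[
\xi=\pr\lam z^\al=\pr\lam z^\al\pr\mu p^\al
\]
is also a left zero of $T$. Let $e=\pr1k^\al$. Then $eTe$ is a monoid in $\cV$ with
identity $e$, and $\xi=e\xi e\in eTe$. With $\tau$ as in Lemma~\ref{ltau}, define
\[
\psi(a)=\pr{\phi(a)}k^\al\,\tau\qquad\text{and}\qquad
\psi(b)=\pr{\phi(b)}k^\al\quad\text{for }b\in A\setminus\{a\}.
\]
These elements lie in $eTe$, since $k^2=k$ and $ck=c$. So $\psi$ extends to a monoid
homomorphism $A^*\to eTe$, and $(eTe,\psi,\xi)$ is an admissible triple. It follows that
\begin{equation}\label{epsi}
\psi(w)\xi=\psi(w')\xi.
\end{equation}

We claim that
\begin{equation}\label{eind}
\psi(v)\xi=\pr{\phi(v)\lam}z^\al\qquad\text{whenever }|v|\leq n\text{ and }v\ne w.
\end{equation}
This is clear for the empty word. Let $v=bv_1$ with $b\in A$. Since $|v_1|<n$, we may
assume by induction that \eqref{eind} holds for $v_1$. If $b\ne a$, the claim for $v$
follows from $kz=z$. If $b=a$, then $v_1\ne v_0$, so $\phi(v_1)\lam\ne\mu$ by
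\eqref{edis}. By Lemma~\ref{ltau}, $\tau\psi(v_1)\xi=\psi(v_1)\xi$, and the claim for
$v$ again follows from $kz=z$.

Taking $v=w'$ in \eqref{eind} gives $\psi(w')\xi=d^\al$. Taking $v=v_0$, and using
Lemma~\ref{ltau} and $\pr{\phi(a)}k\in U$, we obtain
\[
\psi(w)\xi=\pr{\phi(a)}k^\al\,\tau\,\pr\mu z^\al=\pr{\phi(a)}k^\bt\pr\mu z^\bt=d^\bt.
\]
Thus $d^\al=d^\bt$ by \eqref{epsi}, and (1) fails.
\end{proof}

\begin{cor}
The Zigzag Theorem fails in every proper variety that contains all bands. In
particular, it fails in the variety defined by $x^m=x^{m+n}$ for all $m,n\geq1$.
\end{cor}

\section{Dominions in varieties of bands}\label{sban}

We now treat the varieties of bands that Theorem~\ref{tvar} does not cover. In a left
seminormal band $S$, we have
\begin{equation}\label{elsn}
eab=eb\qquad\text{for all }e,b\in S\text{ and }a\in S^1\text{ such that }e\lej a\text{ and }e\lej b.
\end{equation}
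Indeed, this is trivial for $a=1$, and otherwise $eab=eabeb=(e\cdot ab\cdot e)b=eb$.

The left regular case of the next proposition is contained in Imaoka's result
\cite{Im76}, but it is convenient to prove the two cases together. As in the solution
of the word problem for free bands \cite{GR52}, we inspect the place in a word where
a new kind of letter first appears.

\begin{prop}\label{pcol}
Let $\cW$ be $\va{LRB}$ or $\va{LSN}$. Let $S\in\cW$, let $U$ be a subband of $S$,
and let $d\in S\setminus U$ be a left zero of $S$. Then $d\notin\Dom_\cW(U,S)$.
\end{prop}
\begin{proof}
Consider nonempty words over the alphabet $S\times\{1,2\}$. We call $s$ the
\emph{entry} and $i$ the \emph{color} of the letter $(s,i)$. Let $\theta$ be the
congruence generated by the following moves:
\begin{enumerate}[label=(\Roman*)]
\item $(v,1)\leftrightarrow(v,2)$ for $v\in U$;
\item $(s_1,i)(s_2,i)\leftrightarrow(s_1s_2,i)$;
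\item substitution instances of $x_1=x_1x_1$ and of the defining identity of $\cW$.
\end{enumerate}
The quotient by $\theta$ lies in $\cW$, and the two colors give two homomorphisms
from $S$ into it that agree on $U$. So it suffices to show that $(d,1)$ and $(d,2)$
are not $\theta$-related. Let $\vep(w)\in S^1$ be the product of the entries of a
possibly empty word $w$. All moves preserve $\vep$. We will assign to each word $w$
with $\vep(w)=d$ a color that is also preserved.

The set $K=\{v\in U^1:vd=d\}$ is a submonoid of $S^1$. Call $s\in S^1$ \emph{high} if
$e\lej s$ for some $e\in K$, and \emph{low} otherwise. We use the same terms for
letters, according to their entries. Since $K$ is closed under products, a product is
high if and only if all its factors are high. The element $d$ is low, since
$e\in K$ and $e\lej d$ would give $e=ede=de=d$, whereas $d\notin U^1$. Call a low
element $s$ \emph{good} if $vsd=d$ for some high $v\in U^1$.

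Let $\vep(w)=d$. Then $w$ has a first low letter, so we can write $w=w_0(s,i)w_1$,
where $s$ is low and $h=\vep(w_0)$ is high. Since $d=hs\,\vep(w_1)$ and $hs$ is
idempotent, $hsd=d$. Choose $e\in K$ with $e\lej h$. Then
\begin{equation}\label{ehsd}
ehsd=d.
\end{equation}
We make three observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{If $s$ is good, then $s\notin U$.} Otherwise $vs\in K$ for some $v$,
and $s$ is high.
\item \emph{If $w_0$ is empty, or its last entry lies in $U$, then $s$ is good.}
In the first case $sd=d$. In the second, let $v$ be the last entry of $w_0$. Then
$eh=ev$ by \eqref{elsn}, and $ev$ is a high element of $U$. Now use \eqref{ehsd}.
\item \emph{The element $s$ is good if and only if $vs\,\vep(w_1)=d$ for some high
$v\in U^1$.} In either condition we may replace $v$ by $ev$, and \eqref{elsn} gives
\[
evsd=(evs)hs\,\vep(w_1)=(evs)s\,\vep(w_1)=evs\,\vep(w_1).
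\]
\end{enumerate}
Define the color of $w$ to be $i$ if $s$ is good, and to be the color of the last
letter of $w_0$ otherwise. By (a) and (b), the letter that supplies the color exists,
and its entry is not in $U$. Hence moves of type (I) preserve the color of $w$.

Suppose that $w'$ is obtained from $w$ by replacing $(s_1,j)(s_2,j)$ with
$(s_1s_2,j)$. If both letters lie in $w_0$, or both lie in $w_1$, then the first low
letter and the color of its predecessor are unchanged. If $(s_1,j)$ is the first low
letter of $w$, then $(s_1s_2,j)$ is the first low letter of $w'$, and it is again
preceded by $w_0$. By (c), $s_1$ is good if and only if $s_1s_2$ is good, so $w$ and
$w'$ have the same color. Finally, let $(s_2,j)$ be the first low letter of $w$. Then
$w$ has color $j$, whether or not $s_2$ is good. Here $s_1$ is the last entry of
$w_0$, so $eh=es_1$ by \eqref{elsn}, and $es_1s_2d=d$ by \eqref{ehsd}. Thus $s_1s_2$
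is good, and $w'$ also has color $j$. Hence moves of type (II) preserve the color.

A move of type (III), read from left to right, inserts after some nonempty prefix a
block of letters that already occur in that prefix. So it does not change the first
low letter. For the idempotent law and the left seminormal identity, the block and
the prefix end in the same letter, so the predecessor of the first low letter is
unchanged as well. The left regular identity is used only when $S\in\va{LRB}$. In
that case $eh=ehe=e$, so the first low entry is always good by \eqref{ehsd}, and the
predecessor plays no part. Hence moves of type (III) preserve the color.

The one-letter words $(d,1)$ and $(d,2)$ have different colors, which completes the
proof.
\end{proof}

\begin{lemma}\label{ltra}
Let $S\in\va{LSN}\vee\va{RSN}$ be a band of transformations of a set, written on the
left, that contains all the constant maps. Then $S$ is a left zero band, or the
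variety generated by $S$ is $\va{LRB}$ or $\va{LSN}$.
\end{lemma}
\begin{proof}
Let $w=x_4x_1x_2x_3$. The identity $x_1x_2x_3w=x_1x_2x_3x_1x_3w$ clearly holds in
$\va{LSN}$. It also holds in $\va{RSN}$, where both sides equal $x_1w$ by the dual of
\eqref{elsn}. So it holds in $S$. Letting $x_4$ run through the constants, we see
that $S\in\va{LSN}$.

Suppose that $S$ generates a proper subvariety of $\va{LSN}$. This subvariety does
not contain $\va{RSN}$, since a variety cannot properly contain its dual. By
Theorem~\ref{tlat}, $S\in\va{LRB}\vee\va{RRB}$. Both of these varieties satisfy
$x_1x_2x_3x_1=x_1x_2x_1x_3x_1$. Letting $x_3$ run through the constants, we see that
$S\in\va{LRB}$.

If $S$ generates a proper subvariety of $\va{LRB}$, then $S\in\va{LZ}\vee\va{SL}$ by
Theorem~\ref{tlat}, since $\va{RZ}\not\subseteq\va{LRB}$. So $S$ satisfies
$x_1x_2x_3=x_1x_3x_2$. Letting $x_2$ and $x_3$ run through the constants, we see that
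every element of $S$ is constant.
\end{proof}

\begin{theorem}\label{tcla}
Let $\cV$ be a variety of bands. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the Zigzag Theorem holds in $\cV$;
\item $\cV$ is closed;
\item $\cV$ has the special amalgamation property;
\item $\cV\subseteq\va{LSN}\vee\va{RSN}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{einc}, (3) implies (1) and (2). If (4) fails, then $\cV$ contains
$\va{LSR}$ or $\va{RSR}$ by Theorem~\ref{tlat}. Then (1) fails by Theorem~\ref{tvar},
and (2) fails by Example~\ref{xgam} or its dual. It remains to prove
(4)$\implies$(3).

Assume (4). Let $S\in\cV$, let $U$ be a subband of $S$, and let $d\in S\setminus U$.
Let $J$ be the $\gj$-class of $d$, and let $F=\{a\in S:d\lej a\}$. A product lies in
$F$ if and only if all its factors do.

Suppose that $U\cap J=\emptyset$. Then $S/\gj$ is nontrivial, so $\cV$ contains the
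semilattice $\{0,1\}$. Let $F'$ be the set of all $a\in S$ such that $v\lej a$ for
some $v\in U\cap F$. The characteristic functions of $F$ and $F'$ are homomorphisms
$S\to\{0,1\}$. They agree on $U$, but $d\in F\setminus F'$. Hence
$d\notin\Dom_\cV(U,S)$.

Now suppose that there is $v_0\in U\cap J$. If $U$ contained elements $v_1\,\gr\,d$
and $v_2\,\gl\,d$, then it would contain $v_1v_2=d$. Since (4) is self-dual, we may
assume that no element of $U$ is $\gr$-related to $d$. The band $F$ acts on the left
on the set of $\gr$-classes of its ideal $J$. Denote this representation by
$a\mapsto\bar a$, and let $\bar F$ and $\bar U$ be the images of $F$ and $U\cap F$.
Each element of $J$ acts as the constant map onto its own $\gr$-class. Thus
$\bar F\in\cV$ contains all the constants, and $\bar d$ is a left zero. Moreover
$\bar d\notin\bar U$, because $\bar v=\bar d$ with $v\in U\cap F$ would give
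$vv_0\,\gr\,d$.

We claim that there are two homomorphisms from $\bar F$ to some $T\in\cV$ that agree
on $\bar U$ and differ at $\bar d$. If $\bar F$ is a left zero band, then every map
$\bar F\to\bar F$ is a homomorphism, and we take the identity map and the map that
sends $\bar d$ to $\bar v_0$ and fixes all other elements. Otherwise, by
Lemma~\ref{ltra}, $\bar F\in\cW\subseteq\cV$, where $\cW$ is $\va{LRB}$ or
$\va{LSN}$, and the claim follows from Proposition~\ref{pcol}.

Composing with $a\mapsto\bar a$, we obtain two homomorphisms $F\to T$ that agree on
$U\cap F$ and differ at $d$. If $F=S$, we are done. If not, then $\{0,1\}\in\cV$. The
band $T^0$ obtained by adjoining a zero to $T$ is a homomorphic image of
$T\times\{0,1\}$, so it lies in $\cV$. Extend both homomorphisms by sending
$S\setminus F$ to the new zero. This shows that $d\notin\Dom_\cV(U,S)$, and (3) follows.
\end{proof}

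\section{Open problems}\label{spro}

Theorem~\ref{tmain} shows that a description of dominions in $\va B$ must allow more
than the steps that generate $\sim$. Lemma~\ref{lswap} supplies one additional step.

\begin{prob}
Find an intrinsic description of $\Dom_{\va B}(U,S)$. Can it be obtained by adding
finitely many types of steps to the definition of $\sim$?
\end{prob}

We have not shown that our example is the smallest possible.

\begin{prob}
What is the least order of a band $S$ with a subband $U$ such that
$\Dom_{\va B}(U,S)\ne\Dom(U,S)$?
\end{prob}

Completely regular semigroups satisfy no nontrivial semigroup identity, so
Theorem~\ref{tvar} does not apply to them. In a completely regular semigroup $T$, the
element $\tau$ of Lemma~\ref{ltau} lies in a subgroup, but the proof that it is
idempotent is no longer available.

\begin{prob}
Does the Zigzag Theorem hold in the class of completely regular semigroups? Does it
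hold in the class of finite aperiodic semigroups?
\end{prob}

By Theorem~\ref{tvar}, a proper variety in which the Zigzag Theorem holds contains
neither $\va{LSR}$ nor $\va{RSR}$. The variety of commutative semigroups and the
varieties of Theorem~\ref{tcla} are examples.

\begin{prob}
Determine all varieties of semigroups in which the Zigzag Theorem holds.
\end{prob}

\end{document}
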